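# I.I.D. Prophet Inequalities without the Extreme Value Assumption: A Unified Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Livanos and Mehta showed that, for a distribution in the domain of attraction of an extreme value law with index $\gamma$, the asymptotic competitive ratio of the I.I.D. prophet inequality is described by one function $\Lambda(\gamma)$, for both maximization and minimization. We show that $\Lambda$ governs both problems with no domain-of-attraction assumption. We define a *local* extreme value index and prove that, in geometric mean over the number of variables, the optimal algorithm does at least as well as $\Lambda$ evaluated at this index. The inequality is asymptotically tight in every domain of attraction.

For maximization, it follows that the Kennedy–Kertz constant $0.776$ is the exact average guarantee for all distributions of finite mean, although a single distribution can approach the worst-case constant $0.745$ infinitely often. For minimization, we also give bounds at individual horizons. These include two-sided bounds that contain the formula of Livanos and Mehta, and a sharp bound for every $n$ under a one-sided shape condition.

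## 1 Introduction

In the I.I.D. prophet inequality, an algorithm observes $n$ independent samples from a known distribution $F$ on $[0,\infty)$ and must irrevocably select one as it arrives. It is compared with a prophet who selects the best sample. Let $G_M(n)$ and $G_m(n)$ be the optimal expected values for maximization and minimization. Let $\lambda_M(n)\le 1$ and $\lambda_m(n)\ge 1$ be their ratios to the prophet's value. The worst case of $\lambda_M(n)$ over all $F$ and $n$ is $\beta^*\approx0.745$ [HK82, Ker86, CFH+21], while $\lambda_m(n)$ can be arbitrarily large [LM24].

More is known in a *large market*, where $F$ is fixed and $n\to\infty$. Put
$$\Lambda(\gamma)=\frac{(1-\gamma)^{1-\gamma}}{\Gamma(2-\gamma)},\qquad \gamma\le 1 .$$
Suppose $F$ has finite mean and lies in the domain of attraction $D_\gamma$. The main theorem of Livanos and Mehta [LM25] states that $\lambda_m(n)\to\Lambda(\gamma)$ when the support starts at $0$, and that $\lambda_M(n)\to\Lambda(\max\{\gamma,0\})$. The second statement goes back to Kennedy and Kertz [KK91].

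The assumption is restrictive. The distributions satisfying it form a dense but meager set [LC22], and it fails for examples as simple as $\Pr[X=(3/2)^j]=2^{-j}$, $j\ge1$. Without it the ratios need not converge, which leads to the following question.

> *Does $\Lambda$ control the competitive ratio of every distribution?*

We show that it does, once the ratio is averaged over horizons.

### 1.1 A Local Extreme Value Index

Throughout, $X\sim F$ has mean $\mu\in(0,\infty)$. For minimization we assume $F(0)=0$. The *profile* of $F$ is
$$q(s)=F^{\leftarrow}(e^{-s})\ \text{ for maximization},\qquad q(s)=F^{\leftarrow}(1-e^{-s})\ \text{ for minimization}.$$
Thus $X$ is distributed as $q(\xi)$ for a standard exponential $\xi$, and small values of $s$ are the desirable ones.

**Definition.** Let $\Psi(s)=\int_0^s q$. The *local index* of $q$ at $s>0$ is
$$\gamma(s)=1-\frac{s\,q(s)}{\Psi(s)} .$$

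It lies in $[0,1]$ for maximization and in $(-\infty,0]$ for minimization. If $F\in D_\gamma$, then $q$ is regularly varying at $0$, and Karamata's theorem shows that $\gamma(s)$ converges as $s\to0$ to the argument of $\Lambda$ in the theorem above [BGT87, HF06]. In general $\gamma(s)$ has no limit.

### 1.2 Our Contributions and Techniques

**A unified inequality.** Our main theorem is the following.

**Theorem 1.** *For maximization, there is an absolute constant $C$ such that for every $F$ and all integers $1\le N_0\le N$,*
$$\sum_{n=N_0}^{N}\frac{\log\lambda_M(n)}{n}\ \ge\ \int_{1/N}^{1/N_0}\log\Lambda(\gamma(s))\,\frac{ds}{s}-C .$$
*For minimization, for every $F$ there is a constant $C_F$ such that for all $N$,*
$$\sum_{n=1}^{N}\frac{\log\lambda_m(n)}{n}\ \le\ \int_{1/N}^{1}\log\Lambda(\gamma(s))\,\frac{ds}{s}+2\int_{1/N}^1|\gamma(s)|\,ds+C_F .$$

The second integral in the last bound is a discretization error. By Lemma 6, it is always $O(1)$ plus a vanishing fraction of the first. It is bounded if $F(x)\le x^\varepsilon$ near $0$ for some $\varepsilon>0$.

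In a domain of attraction, the two sides of each inequality agree up to $o(\log N)$, for fixed $N_0$. Hence $\Lambda$ cannot be improved at any point.

**Maximization.** Let $\lambda^*=\min_{[0,1]}\Lambda\approx0.776$. Theorem 1 immediately gives the following.

**Corollary 2.** *For every $F$ and all $N_0<N$, the geometric mean of $\lambda_M(N_0),\dots,\lambda_M(N)$ with weights proportional to $1/n$ is at least $\lambda^*e^{-C/\log(N/N_0)}$. In particular, $\limsup_n\lambda_M(n)\ge\lambda^*$, and the asymptotic competitive ratio is at least $\lambda^*$ whenever it exists.*

The constant is attained by a Pareto distribution. Some averaging is necessary.

**Proposition 3.** *There is a distribution with $\liminf_n\lambda_M(n)=\beta^*$.*

So over all distributions of finite mean, the exact guarantees for the lower and upper limits are $\beta^*\approx0.745$ and $\lambda^*\approx0.776$.

**Minimization at individual horizons.** Let $\alpha_-$ be the supremum of the $\alpha\ge0$ for which $q(s)/s^\alpha$ is asymptotic, as $s\to0$, to a non-decreasing function. Let $\alpha_+$ be the infimum of those for which it is asymptotic to a non-increasing function. These are the Karamata indices of $q$. Also let $\rho=\liminf_{s\to0}\log q(s)/\log s$.

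**Theorem 4.** *Consider the minimization problem.*

*(a) If $\alpha>0$ and $q(s)/s^\alpha$ is non-increasing on $(0,\infty)$, then $\lambda_m(n)\le\Lambda(-\alpha)$ for every $n$.*

*(b) If $\alpha_+<\infty$, then*
$$\Lambda(-\alpha_-)\le\liminf_n\lambda_m(n)\le\limsup_n\lambda_m(n)\le\Lambda(-\alpha_+).$$

*(c) For every $\alpha>\rho$, the set $\{n:\lambda_m(n)\le\Lambda(-\alpha)\}$ has upper logarithmic density at least $1-\rho/\alpha$. In particular, if $\rho<\infty$, then $\liminf_n\lambda_m(n)\le\Lambda(-\rho)$.*

If $F\in D_\gamma$ has support starting at $0$, then $\alpha_-=\alpha_+=-\gamma$ [BGT87, Theorem 1.5.4]. Part (b) therefore contains the minimization theorem of [LM25]. Weibull distributions show that the constant in (a) is optimal.

For $\alpha=1$, part (a) gives the factor $2$ whenever $-\log(1-F(x))/x$ is non-decreasing. This removes the requirement that the distribution be *entire* from the corresponding results for MHR [LM24] and quasi-MHR [FJ24] distributions.

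**Techniques.** In a Poisson model, Theorem 1 becomes an inequality with no error terms (Theorem 7). We treat the two factors of $\Lambda$ separately.

1. The prophet's value is a Gamma average of the profile. We factor this average into first-order smoothing steps. Each step has an exact formula and decreases convex functionals of the index. Gauss's product then yields $\Gamma(2-\gamma)$.
2. We test the Bellman equation with thresholds adapted to the index. A monotone change of variables yields $(1-\gamma)^{1-\gamma}$.

For minimization, the natural forms of these estimates point in opposite directions. We resolve this by applying the prophet's average to the *algorithm's* value function.

### 1.3 Related Work

The closest results are [KK91] and [LM25]. Later large-market results cover competition complexity [CLPV25] and multiple selections [KM26], and both assume the extreme value condition. Loiseau et al. [LMP+26] refine worst-case guarantees in another direction, through the dispersion of the prophet's value. For minimization, Li and Wu [LW26] prove the bound $b^{(1-1/n)^n}$ for costs in $[1,b]$, and other recent work allows extra choices [ABF26] or extra copies of the instance [AB26].

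The Poisson model and its Bellman equation are classical; see Karlin [Kar62] and Allaart [All07]. The convexity step in Lemma 8 is the usual entropy argument for viscous conservation laws. Theorem 4(c), and its proof through a positive kernel, are modeled on Barry's density version of the $\cos\pi\rho$ theorem for entire functions [Bar63].

**Organization.** Section 2 sets up the Poisson model. Section 3 proves Theorem 1, and Section 4 proves Theorem 4. Section 5 concludes. Proposition 3 is proved in the appendix.

## 2 Preliminaries

**The Poisson model.** A profile is a monotone, locally integrable function $q\ge0$. It is non-increasing for maximization and non-decreasing for minimization. Consider a unit-rate Poisson process of points $(\tau,s)$ in $[0,t]\times(0,\infty)$. The points arrive in decreasing order of the remaining time $\tau$, and a point has value $q(s)$. The prophet obtains
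$$\Pi(t)=\int_0^\infty te^{-ts}q(s)\,ds=\int_0^\infty t^2e^{-ts}\Psi(s)\,ds .$$
Since $\Psi$ is non-decreasing, for every $s_0>0$,
$$\Pi(t)\ge t\,\Psi(s_0)\,e^{-ts_0}.\tag{1}$$

A threshold function $w$ accepts the first point with $s\le w(\tau)$. If there is none, it receives the worst value $q(\infty)$. Its expected value is
$$L(t)=q(\infty)\,e^{-\int_0^tw}+\int_0^t\Psi(w(\tau))\,e^{-\int_\tau^tw}\,d\tau,\tag{2}$$
where $\infty\cdot0=0$. For fixed $w$, this is increasing in $\Psi$ and in $q(\infty)$.

If $q$ is bounded and eventually constant, define $V$ by $V(0)=q(\infty)$ and
$$V'=\max_{w\ge0}\,[\Psi(w)-wV]=\int_0^\infty(q-V)_+\,ds\quad\text{or}\quad V'=\min_{w\ge0}\,[\Psi(w)-wV]=-\int_0^\infty(V-q)_+\,ds,\tag{3}$$
for maximization and minimization respectively. The right-hand sides are Lipschitz in $V$. The optimizers in (3) form a threshold function with $L=V$. Hence $V\le\Pi$ for maximization and $V\ge\Pi$ for minimization.

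**Lemma 5.** *Let $q$ be the profile of $F$. The prophet's value for $n$ variables is $\Pi(n)$. For every threshold function, $G_M(n)\ge L(n)$ for maximization and $G_m(n)\le L(n)$ for minimization. Moreover, $G_m(n+1)$ equals the optimal cost for $n$ copies of $\min\{X,\mu\}$.*

*Proof.* Divide $[0,n]$ into unit slots. Let $\xi_i$ be the smallest $s$ in slot $i$, and set $X_i=q(\xi_i)$. These are independent samples from $F$, which proves the first claim.

Showing the algorithm all of slot $i$ at step $i$ amounts to giving it extra randomness, which does not change its optimal value. It can then stop in the slot where $w$ stops, or in the last slot if $w$ never stops. This gives a value at least as good as that of $w$.

The last claim follows by induction from $G_m(1)=\mu$ and $G_m(n+1)=\mathbb E\min\{X,G_m(n)\}$. ∎

**The function $\Lambda$.**

**Lemma 6.** *The function $\log\Lambda$ is strictly convex and vanishes at $0$ and $1$. For $\gamma\le0$ it is decreasing and lies between $|\gamma|/2$ and $|\gamma|$. Moreover,*
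$$C_0:=\int_0^1\frac{|\log\Lambda(\gamma)|}{\gamma(1-\gamma)}\,d\gamma<\infty .$$

*Proof.* Put $a=1-\gamma$. The derivative of $\log\Lambda$ in $a$ is $1+\log a-\Gamma'(1+a)/\Gamma(1+a)$. It equals Euler's constant at $a=1$ and tends to $1$ as $a\to\infty$. The second derivative is $1/a-\sum_{k\ge1}(a+k)^{-2}>0$. Finally, $\log\Lambda=O(a\log(1/a))$ as $a\to0$. ∎

## 3 A Unified Inequality

We first prove the Poisson form of Theorem 1.

**Theorem 7.** *Let $q$ be a positive profile that is constant near $0$ and near $\infty$. For both maximization and minimization,*
$$\int_0^\infty\Big|\log\frac{V(t)}{\Pi(t)}\Big|\,\frac{dt}{t}\ \le\ \int_0^\infty\big|\log\Lambda(\gamma(s))\big|\,\frac{ds}{s}.$$

It suffices to treat smooth, non-constant $q$. Indeed, mollify $q$ in the variable $\log s$. Then $V$ and $\Pi$ converge pointwise, the former by Grönwall's inequality. The local indices converge almost everywhere, vanish on a common neighborhood of $0$, and are uniformly $O(1/(1+s))$. Fatou's lemma applies on the left and dominated convergence on the right.

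We use the notation
$$\dot f=tf',\qquad \gamma_f=\dot f/f,\qquad \langle f\rangle=\int_0^\infty f(t)\,\frac{dt}{t},$$
with improper integrals where needed. If $g$ is locally Lipschitz and tends to $0$ at both ends, then for continuous $u$,
$$\langle u(g)\,\dot g\rangle=0.\tag{4}$$

Let $\mathcal A$ be the class of $C^1$ functions $f$ on $(0,\infty)$ with $\inf f>0$, $\gamma_f\le1$ and $\dot f(t)=O(\min\{t,1/t\})$. Define
$$P(t)=t\,\Psi(1/t),\qquad Sf(t)=\mathbb E f(t/Z),$$
where $Z$ has density $ze^{-z}$. Then
$$\gamma_P(t)=\gamma(1/t),\qquad \Pi=SP .$$

Both $P$ and $V$ lie in $\mathcal A$, with limits $q(\infty)$ at $t=0$ and $q(0+)$ at $t=\infty$. For $V$, note that $V'$ is bounded and decays exponentially by (3), and that $V$ is concave for maximization and decreasing for minimization. The operator $S$ preserves $\mathcal A$ and the two limits.

### 3.1 The Prophet's Average

**Lemma 8.** *For $f\in\mathcal A$,*
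$$\langle\log\Gamma(2-\gamma_{Sf})\rangle\ \le\ \Big\langle\log\frac{Sf}{f}\Big\rangle\ \le\ \langle\log\Gamma(2-\gamma_f)\rangle .$$
*Moreover, $\langle\Phi(\gamma_{Sf})\rangle\le\langle\Phi(\gamma_f)\rangle$ for every convex $C^1$ function $\Phi$ with $\Phi(0)=0$, defined on a closed interval containing the range of $\gamma_f$.*

*Proof.* Let $U_2,U_3,\dots$ be independent and uniform on $[0,1]$. Put $f_1=f$ and
$$f_k(t)=\mathbb E f_{k-1}(tU_k^{-1/k})=kt^k\int_t^\infty f_{k-1}(\tau)\,\tau^{-k-1}\,d\tau .$$
Each $f_k$ lies in $\mathcal A$ and has the same limits as $f$. Its index $g_k=\gamma_{f_k}$ is a weighted average of values of $g_{k-1}$. Differentiating gives $f_{k-1}=f_k-\dot f_k/k$. Therefore
$$\log\frac{f_k}{f_{k-1}}=-\log\Big(1-\frac{g_k}{k}\Big),\qquad g_{k-1}=g_k-\frac{\dot g_k}{k-g_k}.\tag{5}$$
Convexity gives $\Phi(g_{k-1})\ge\Phi(g_k)-\Phi'(g_k)\,\dot g_k/(k-g_k)$. By (4),
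$$\langle\Phi(g_k)\rangle\le\langle\Phi(g_{k-1})\rangle.\tag{6}$$

Let $Z_K=(K+1)\prod_{k=2}^KU_k^{1/k}$ and $S_Kf(t)=\mathbb E f(t/Z_K)=f_K(t/(K+1))$. Rescaling $t$ by $K+1$ contributes $-\langle\gamma_f\rangle\log(K+1)$, and $\langle g_k\rangle=\langle\gamma_f\rangle$ for every $k$. Summing (5) gives
$$\Big\langle\log\frac{S_Kf}{f}\Big\rangle=\sum_{k=2}^K\Big\langle-\log\Big(1-\frac{g_k}{k}\Big)\Big\rangle-\langle\gamma_f\rangle\log(K+1).$$
Each function $-\log(1-\gamma/k)$ is convex. By (6), the last expression lies between $\langle\ell_K(\gamma_{S_Kf})\rangle$ and $\langle\ell_K(\gamma_f)\rangle$, where
$$\ell_K(\gamma)=-\sum_{k=2}^K\log(1-\gamma/k)-\gamma\log(K+1).$$

By Gauss's product, $\ell_K(\gamma)\to\log\Gamma(2-\gamma)$ locally uniformly, together with its derivative. The same product gives $\mathbb EZ_K^{iy}\to\Gamma(2+iy)$, so $Z_K\to Z$ in distribution. Since $\mathbb E[Z_K+1/Z_K]\le3$, both $\gamma_{S_Kf}$ and $\log(S_Kf/f)$ are $O(\min\{t,1/t\})$, uniformly in $K$. Dominated convergence proves the two-sided bound and, with (6), the claim about $\Phi$. ∎

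### 3.2 The Algorithm's Value

Let $\sigma(\gamma)=(1-\gamma)\log(1-\gamma)$, so that $\log\Lambda(\gamma)=\sigma(\gamma)-\log\Gamma(2-\gamma)$. Taking $w=p/t$ in (3) gives, for all $p,t>0$,
$$\dot V(t)+pV(t)\ \ge\ pP(t/p)\quad\text{(maximization)},\qquad \dot V(t)+pV(t)\ \le\ pP(t/p)\quad\text{(minimization)}.\tag{7}$$

We also need a change of variables. Suppose $f,h\in\mathcal A$ have the same limits, and $\theta$ is $C^1$ with $\theta=O(\min\{t,1/t\})$. Then
$$\Big\langle(1+\dot\theta)\log\frac{h(te^{\theta(t)})}{f(t)}\Big\rangle=\Big\langle\log\frac hf\Big\rangle+\langle\gamma_f\,\theta\rangle.\tag{8}$$
To see this, work on $[1/A,A]$. Substitute $te^{\theta}$ in the term containing $h$, and integrate $\dot\theta\log f$ by parts. The boundary terms vanish as $A\to\infty$.

**Lemma 9.** *For maximization, $\langle\log(V/P)\rangle\ge\langle\sigma(\gamma_P)\rangle$.*

*Proof.* Put $\theta=\log(1-\gamma_P)$. The function $te^{\theta}=q(1/t)/\Psi(1/t)$ is non-decreasing, so $1+\dot\theta\ge0$. Apply (7) at time $te^\theta$ with $p=e^\theta$:
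$$\log\frac{V(te^\theta)}{P(t)}\ \ge\ \theta-\log\big(1-\gamma_P(t)+\gamma_V(te^\theta)\big)\ \ge\ \theta+\gamma_P(t)-\gamma_V(te^\theta).$$
Multiply by $1+\dot\theta$ and integrate. By (4), the right side becomes $\langle\theta\rangle+\langle\gamma_P\rangle-\langle\gamma_V\rangle$. This equals $\langle\theta\rangle$, because $P$ and $V$ have the same limits. Now (8) gives $\langle\log(V/P)\rangle\ge\langle(1-\gamma_P)\theta\rangle$. ∎

**Lemma 10.** *For minimization, $B=SV$ satisfies $\langle\log(B/\Pi)\rangle\le\langle\sigma(\gamma_B)\rangle$.*

*Proof.* For fixed $p$, inequality (7) is linear and invariant under rescaling of $t$. Applying $S$ gives
$$\dot B(t)+pB(t)\le p\,\Pi(t/p)\qquad\text{for all }p,t>0 .$$
Choose $p=1-\gamma_B(t)$ and put $\theta=-\log(1-\gamma_B)$. The left side equals $B(t)$, so
$$\log\frac{\Pi(te^\theta)}{B(t)}\ge\theta.\tag{9}$$

By (3), $-V'/V=\int(1-q/V)_+\,ds$ is non-increasing in $t$. Thus $V$ is log-convex, and so is the mixture $B$, which is also smooth. It follows that $te^\theta=(1/t-B'/B)^{-1}$ is increasing, so $1+\dot\theta\ge0$.

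Multiply (9) by $1+\dot\theta$ and integrate. By (4) and (8), $\langle\log(\Pi/B)\rangle+\langle\gamma_B\theta\rangle\ge\langle\theta\rangle$, which is the claim. ∎

**Lemma 11.** *For minimization, $\langle\log\Lambda(\gamma_V)\rangle\le\langle\log\Lambda(\gamma_P)\rangle$.*

*Proof.* Write $\Phi=\log\Lambda$, $\omega(\gamma)=\Phi(\gamma)/\gamma$ and $g=\gamma_V$. The function $\omega$ is continuous at $0$. Since $q(s)=(1-\gamma(s))\Psi(s)/s$,
$$\gamma(s)\,\frac{ds}s=-d\log q(s)+d\log(1-\gamma(s)).$$
Multiply by $\omega(\gamma(s))$ and integrate. The last term contributes nothing, by (4).

The function $V$ decreases strictly from $q(\infty)$ to $q(0+)$. For all but countably many $t$, the equation $q(w)=V(t)$ has a unique solution $w=w(t)$. Changing variables gives
$$\langle\Phi(\gamma_P)\rangle=-\int_0^\infty\omega(\gamma(s))\,d\log q(s)=\langle\omega(\gamma(w))\,g\rangle .$$

At these $t$, equation (3) gives $V'=\Psi(w)-wV$ and $V''=-wV'$. Put $r=t\Psi(w)/V=tw+g>0$. Then
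$$\gamma(w)=g/r,\qquad \dot g=g-g^2-twg=g(1-r).$$
By convexity of $\Phi$,
$$\omega(\gamma(w))\,g=r\,\Phi(g/r)\ \ge\ r\,\Phi(g)+\Phi'(g)\,g(1-r)=\Phi(g)+\big(\Phi'(g)-\omega(g)\big)\dot g .$$
Integrating and using (4) proves the lemma. ∎

*Proof of Theorem 7.* For maximization, Lemma 9 and the upper bound of Lemma 8 give
$$\Big\langle\log\frac V\Pi\Big\rangle=\Big\langle\log\frac VP\Big\rangle-\Big\langle\log\frac{SP}{P}\Big\rangle\ \ge\ \langle\log\Lambda(\gamma_P)\rangle .$$
For minimization, Lemma 10 and the lower bound of Lemma 8 give
$$\Big\langle\log\frac V\Pi\Big\rangle=\Big\langle\log\frac B\Pi\Big\rangle-\Big\langle\log\frac{SV}{V}\Big\rangle\ \le\ \langle\log\Lambda(\gamma_B)\rangle .$$
The last claim of Lemma 8, followed by Lemma 11, bounds this by $\langle\log\Lambda(\gamma_P)\rangle$.

Both $\log(V/\Pi)$ and $\log\Lambda(\gamma_P)$ are non-positive in the first case and non-negative in the second. ∎

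### 3.3 Proof of Theorem 1

Tildes denote quantities associated with a modified profile $\tilde q$.

**Maximization.** Since $1/2\le\lambda_M(n)\le1$, we may assume $N_0<N$ and drop the term $n=N$. We may also replace the weights $1/n$ by $\log(1+1/n)$. These changes cost an absolute constant.

Put $s_0=1/N$ and $s_1=1/N_0$. Let $\tilde q$ equal $\Psi(s_0)/s_0$ on $(0,s_0]$, equal $q$ on $(s_0,s_1]$, and vanish afterwards. Then $\tilde\Psi\le\Psi$, with equality on $[s_0,s_1]$. By (2) and Lemma 5, $G_M(n)\ge\tilde V(n)$.

Apply Theorem 7 to $\tilde q+\varepsilon$, whose value functions are $\tilde V+\varepsilon$ and $\tilde\Pi+\varepsilon$. Its local index vanishes on $(0,s_0)$ and tends to $\gamma(s)$ on $(s_0,s_1)$ as $\varepsilon\to0$. On $(s_1,\infty)$ it equals $\Psi(s_1)/(\Psi(s_1)+\varepsilon s)$, so this range contributes at most $C_0$. Letting $\varepsilon\to0$ gives
$$\Big\langle\log\frac{\tilde\Pi}{\tilde V}\Big\rangle\le-\int_{s_0}^{s_1}\log\Lambda(\gamma(s))\,\frac{ds}s+C_0.\tag{10}$$

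We have $\Psi-\tilde\Psi\le\Psi(s_0)$ below $s_0$, and $\Psi-\tilde\Psi\le q(s_1)(s-s_1)$ above $s_1$. Hence
$$\Pi(t)-\tilde\Pi(t)\le t^2s_0\Psi(s_0)+q(s_1)e^{-ts_1}.$$
Compare the first term with (1) for $\tilde\Pi$, and the second with $\tilde\Pi(t)\ge q(s_1)(1-e^{-ts_1})$. For $t\le N$ this gives
$$\frac{\Pi(t)}{\tilde\Pi(t)}\le1+\frac{et}N+\frac{N_0}t .$$

For $t\in[n,n+1]$, concavity gives $\tilde V(t)\le(1+1/n)\tilde V(n)$. Also $\Pi(n)\le\Pi(t)$. Thus, for $N_0\le n<N$,
$$-\log\lambda_M(n)\le\log\frac{\tilde\Pi(t)}{\tilde V(t)}+\frac{et}N+\frac{N_0}t+\frac1n .$$
Integrate against $dt/t$ over $[n,n+1]$, sum over $n$, and apply (10). The last three terms contribute at most $e+1+\pi^2/6$.

**Minimization.** Let $\hat q=\min\{q,\mu\}$, which is eventually equal to $\mu$. Since $\hat q/q$ is non-increasing, its local index satisfies $\gamma\le\hat\gamma\le0$.

Obtain $\tilde q$ by replacing $\hat q$ on $(0,1/N]$ by its average over that interval. Then $\tilde\Psi\ge\hat\Psi$, with equality on $[1/N,\infty)$. By (2) and Lemma 5, $G_m(n+1)\le\tilde V(n)$.

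We have $\int_1^\infty|\hat\gamma(s)|\,ds/s=\log(\mu/\hat\Psi(1))$. Theorem 7 and Lemma 6 therefore give
$$\Big\langle\log\frac{\tilde V}{\tilde\Pi}\Big\rangle\le\int_{1/N}^1\log\Lambda(\gamma(s))\,\frac{ds}s+\log\frac{\mu}{\hat\Psi(1)}.\tag{11}$$
As before, (1) gives $\tilde\Pi(t)\le(1+et/N)\hat\Pi(t)\le(1+et/N)\Pi(t)$ for $t\le N$.

Put $D_n=\log(\Pi(1)/\Pi(n))\ge0$. For $3\le n\le N$ and $t\in[n-2,n-1]$,
$$\log\lambda_m(n)\le\log\frac{\tilde V(t)}{\tilde\Pi(t)}+\frac{et}N+(D_n-D_{n-2}).$$
The first two terms are non-negative, and $1/n\le1/t$. After dividing by $n$ and summing, they contribute at most the right side of (11) plus $e$.

For the last term, (1) gives $\Pi(n)\ge n\Psi(1/n)/e$. Hence
$$D_n\le c+\int_{1/n}^1|\gamma(s)|\,\frac{ds}s,$$
where $c\ge0$ depends only on $F$. Let $c_n=1/n-1/(n+2)$ for $n\le N-2$, and $c_n=1/n$ for $n=N-1,N$. Since $\sum_{n\ge j}c_n\le2/j$,
$$\sum_{n=3}^N\frac{D_n-D_{n-2}}{n}\le\sum_{n=1}^Nc_nD_n\le2c+2\int_{1/N}^1|\gamma(s)|\,ds .$$
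The terms $n=1,2$ are absorbed into $C_F$. ∎

## 4 Individual Horizons for the I.I.D. Min-Prophet Inequality

We now prove Theorem 4, assuming as we may that $X$ is not constant. Fix $\alpha>0$, and put $a=1+\alpha$ and $\lambda=\Lambda(-\alpha)=a^\alpha/\Gamma(a)$. For $p>0$ define
$$k_p(u)=\mathbf 1[u\le p]+\lambda(u-1-p)e^{-u},\qquad K_p(c)=\int_c^\infty k_p(u)\,u^\alpha\,du .$$
Write $(k\star q)(t)=\int_0^\infty k(u)\,q(u/t)\,du$. Since $\dot\Pi(t)=\int_0^\infty(1-u)e^{-u}q(u/t)\,du$,
$$t\Psi(p/t)-\lambda\big(\dot\Pi(t)+p\,\Pi(t)\big)=(k_p\star q)(t).\tag{12}$$

**Lemma 12.** *We have $K_p\ge0$ on $[0,\infty)$, $K_p>0$ on $[p,\infty)$, and $K_a(0)=0$. Consequently:*

- *if $q(s)/s^\alpha$ is non-increasing, then $k_a\star q\le0$;*
- *if $q(s)/s^\alpha$ is bounded and non-decreasing, then $k_p\star q\ge0$ for every $p$.*

*Proof.* First, $K_p(0)=p^a/a+a^\alpha(\alpha-p)$. This is convex in $p$, with minimum $0$ at $p=a$. For $c\ge p$, integration by parts gives
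$$K_p(c)=\lambda(c-p)e^{-c}c^\alpha+\lambda\alpha\int_c^\infty(u-p)e^{-u}u^{\alpha-1}\,du>0 .$$
On $(0,p)$ the function $k_p$ is increasing. So $K_p$ first rises and then falls on $[0,p]$, where either phase may be empty. Its minimum there is attained at an endpoint, and is non-negative.

For the consequences, decompose $q(u/t)/u^\alpha$ into indicators of its superlevel sets. In the first case these are intervals $(0,c)$, each contributing $-K_a(c)\le0$. In the second they are intervals $(c,\infty)$, each contributing $K_p(c)\ge0$. ∎

Let $L$ be the cost of the thresholds $w(\tau)=a/\tau$. By (2),
$$L(t)=t^{-a}\int_0^t\tau^a\,\Psi(a/\tau)\,d\tau .$$
If $q(s)=O(1+s^\alpha)$, this is finite and satisfies $\dot L+aL=t\Psi(a/t)$. Integrating (12) with $p=a$ then gives
$$L(t)-\lambda\Pi(t)=\int_0^1r^\alpha\,(k_a\star q)(rt)\,dr.\tag{13}$$

We also use $\Pi(t)=\int_0^\infty e^{-tH(x)}\,dx$, where $H=-\log(1-F)$. Since $H(0+)=0$, we have $\Pi(t+2)/\Pi(t)\to1$. If in addition $q(0+)=0$, then $H$ takes arbitrarily small positive values, and also $\Pi'(t+2)/\Pi'(t)\to1$.

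### 4.1 Upper Bounds

*Proof of Theorem 4(a).* Lemma 5, Lemma 12 and (13) give $G_m(n)\le L(n)\le\lambda\Pi(n)$. ∎

*Proof of the upper bound in Theorem 4(b).* Take $\alpha>\alpha_+$. As $s\to0$, the function $q(s)/s^\alpha$ tends to infinity and is asymptotic to a non-increasing function. With $\hat q=\min\{q,\mu\}$, define
$$q_+(s)=\sup_{r\ge1}r^{-\alpha}\,\hat q(rs).$$
This is a bounded profile with $q_+\ge\hat q$. The function $q_+(s)/s^\alpha$ is non-increasing, and $q_+\sim q$ at $0$.

Values of $s$ bounded away from $0$ contribute exponentially little to the prophet's cost, while $\Pi(t)=\Omega(t^{-\alpha})$. Hence $\Pi_+\sim\Pi$ as $t\to\infty$. Lemma 5, Lemma 12 and (13) give
$$G_m(n+1)\le\lambda\Pi_+(n)=(\lambda+o(1))\,\Pi(n+1).$$
Let $\alpha\downarrow\alpha_+$. ∎

Since $t^\alpha\Pi_+(t)$ is non-decreasing, this argument also shows that, for $b\ge1$,
$$\liminf_{t\to\infty}\frac{\Pi(bt)}{\Pi(t)}\ge b^{-\alpha_+}.\tag{14}$$

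*Proof of Theorem 4(c).* Let $\alpha'>\rho$ be the exponent in the statement, and fix $0<\alpha<\alpha'$. Put $\kappa(u)=u^{-a}K_a(u)$. By Lemma 12, $\kappa$ is bounded and non-negative. It decays exponentially and satisfies $(u\kappa)'=-k_a-\alpha\kappa$. Define
$$\mathcal E(t)=\int_0^1r^\alpha\,(\kappa\star\hat q)(rt)\,dr .$$
This function is non-increasing. Since $\kappa>0$ on $[a,\infty)$, we have $\mathcal E(t)\ge c\,\hat q(1/t)$ for some $c>0$.

Differentiating $\kappa\star\hat q$ with respect to $\log t$ gives $(u\kappa)'\star\hat q$. So (13), applied to $\hat q$, becomes
$$\hat L-\lambda\hat\Pi=-\dot{\mathcal E}-\alpha\mathcal E .$$

Call $n$ *bad* if $\lambda_m(n)>\Lambda(-\alpha')$. The function $\hat L$ is non-increasing, because the thresholds $a/\tau$ are scale-invariant. For large bad $n$ and $t\in[n-2,n-1]$,
$$\hat L(t)\ge G_m(n)>\Lambda(-\alpha')\,\Pi(n)\ge\lambda\Pi(n-2)\ge\lambda\hat\Pi(t).$$
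Thus $-\dot{\mathcal E}/\mathcal E\ge\alpha$ on these intervals, and $-\dot{\mathcal E}/\mathcal E\ge0$ elsewhere. Integrating over $[1,N]$,
$$\alpha\sum_{n\le N,\ n\text{ bad}}\frac1n\ \le\ \log\frac{\mathcal E(1)}{\mathcal E(N)}+O(1)\ \le\ \log\frac1{q(1/N)}+O(1).$$
Divide by $\log N$, take the lower limit, and let $\alpha\uparrow\alpha'$. The bad horizons have lower logarithmic density at most $\rho/\alpha'$. ∎

### 4.2 Lower Bound

*Proof of the lower bound in Theorem 4(b).* If $\alpha_-=0$ there is nothing to prove. Otherwise fix $0<\alpha<\alpha_-$ and $0<\varepsilon<1$. Choose $\delta>0$ and a profile $q_-$ such that $q_-(s)/s^\alpha$ is bounded and non-decreasing, and
$$(1-\varepsilon)q\le q_-\le q\quad\text{on }(0,\delta].$$
Let $Y=\lambda\Pi_-$, which decreases to $0$. Lemma 12 and (12) give
$$-Y'(t)\ge\sup_{w>0}\,[wY(t)-\Psi_-(w)]=\int_0^\infty(Y(t)-q_-)_+\,ds .$$
Once $Y(t)\le q_-(\delta)$, the last integral is at least $\int_0^\infty(Y(t)-q)_+\,ds$. So for large $t$,
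$$\mathbb E\min\{X,Y(t)\}=Y(t)-\int_0^\infty e^{-s}(Y(t)-q)_+\,ds\ \ge\ Y(t)+Y'(t)\ \ge\ Y(t+1+\varepsilon).$$
The last step uses the convexity of $Y$ and $Y'(t+2)/Y'(t)\to1$.

Choose $t_0$ large enough that this holds for all $t\ge t_0$ and that $Y(t_0)\le G_m(1)$. By induction, $G_m(n+1)\ge Y(t_0+(1+\varepsilon)n)$. Hence $G_m(n)\ge Y((1+2\varepsilon)n)$ for large $n$.

Since $\Pi_-\ge(1-\varepsilon-o(1))\Pi$, inequality (14) yields
$$\liminf_n\lambda_m(n)\ge(1-\varepsilon)(1+2\varepsilon)^{-\alpha_+}\Lambda(-\alpha).$$
Let $\varepsilon\to0$ and $\alpha\uparrow\alpha_-$. ∎

## 5 Conclusion

The function $\Lambda$ gives a sharp bound on the averaged competitive ratio of arbitrary distributions, for both objectives, and distributions in a domain of attraction attain it.

Theorem 1 also gives a partial converse to the extreme value formula. Suppose $\limsup_n\lambda_M(n)=\lambda^*$. Then
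$$\int_{1/N}^1\log\frac{\Lambda(\gamma(s))}{\lambda^*}\,\frac{ds}s=o(\log N).$$
By strict convexity, $\gamma(s)$ tends to the minimizer of $\Lambda$ outside a set of logarithmic density zero.

We have not proved a full converse. It remains open whether, for continuous $F$, convergence of the competitive ratio to a finite limit other than $1$ forces $F$ into a domain of attraction. It would also be interesting to extend Theorem 1 to $k$ selections, where [KM26] provides the natural candidate for $\Lambda$ in the maximization case.

## A Omitted Proofs

### Proof of Proposition 3

By the definition of $\beta^*$ and truncation, for every $j$ there is a bounded, non-constant variable with ratio at most $\beta^*+1/j$ at some horizon $k_j$. Subtracting its essential infimum does not increase the ratio. After scaling, its profile $q_j$ satisfies $q_j(\infty)=0$ and has prophet value $1$ at horizon $k_j$.

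For an integer $r$, the maximum of $r$ samples with profile $q_j(rs)$ has profile $q_j$. At horizon $rk_j$, this profile therefore has prophet value $1$. Its online value is at most $\beta^*+1/j$, since seeing blocks of $r$ samples at once can only help. Its mean $\mu_j(r)$ tends to $0$ as $r\to\infty$, by dominated convergence.

Choose $c_j$ and $r_j$ inductively, writing $n_j=r_jk_j$. First take
$$c_j\ge\max\Big\{1,\ j\sum_{i<j}c_i\sup q_i\Big\}.$$
Then take $r_j\ge j$ so large that
$$c_j\,\mu_j(r_j)\max\{1,n_1,\dots,n_{j-1}\}\le2^{-j}.$$
The profile $q(s)=\sum_jc_j\,q_j(r_js)$ has finite mean.

At horizon $n_j$, the prophet obtains at least $c_j$. Any algorithm obtains in expectation at most $c_j(\beta^*+1/j)$ from the $j$-th summand, at most $c_j/j$ from the earlier summands, and at most $2^{-j}$ from the later ones. Hence
$$\beta^*\le\lambda_M(n_j)\le\beta^*+\frac2j+2^{-j}.$$
Since $n_j\to\infty$ and $\lambda_M(n)\ge\beta^*$ for every $n$, the proposition follows. ∎
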